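\documentclass[reqno,12pt]{amsart}

\usepackage{amsthm, amssymb, amsmath, mathrsfs}
\usepackage{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cK}{\mathscr K}
\newcommand{\cP}{\mathscr P}
\newcommand{\cS}{\mathscr S}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\grmod}{grmod}
\DeclareMathOperator{\GrMod}{GrMod}
\DeclareMathOperator{\grproj}{grproj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\tors}{tors}
\newcommand{\uEnd}{\operatorname{\underline{End}}}
\newcommand{\uExt}{\operatorname{\underline{Ext}}}
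\newcommand{\uHom}{\operatorname{\underline{Hom}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum Projective Spaces: a Direct Proof]
{A Direct Proof of the Categorical Characterization of Quantum Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathscr C$ be an abelian category, linear over a field. Mori and Ueyama
showed that $\mathscr C\cong\operatorname{tails}A$ for a graded right coherent
AS-regular algebra $A$ over $A_0$ exactly when $\mathscr C$ has a canonical
bimodule and an ample pair which generates a full geometric relative helix.
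We give a short proof of their theorem in full generality. It needs no Fano
algebras or preprojective algebras, and it does not assume the Artin--Zhang
theorem. Both implications come from comparing $\mathscr D^b(\mathscr C)$ with
the complexes of projective modules generated in $\ell$ consecutive degrees,
where $\ell$ is the Gorenstein parameter.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
By a theorem of Serre \cite{Se}, the coherent sheaves on a projective scheme can
be described by graded modules over a homogeneous coordinate ring. Artin and
Zhang \cite{AZ} took the resulting quotient category $\tails A$ as the
definition of a noncommutative projective scheme, and recognized such categories
by means of ampleness. Polishchuk \cite{P} extended their result from noetherian
to coherent algebras. When $A$ is AS-regular, $\tails A$ is called a quantum
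projective space. Mori and Ueyama determined which categories are of this form.

\begin{theorem}[{\cite[Theorem 4.1]{MU}}; see Theorem \ref{thm.main}]
\label{thm.intro}
Fix a finite dimensional algebra $R$ with $\gldim R<\infty$. For a $k$-linear
abelian category $\cC$, the following are equivalent.
\begin{enumerate}
\item There is a graded right coherent AS-regular algebra $A$ over $A_0\cong R$,
of positive dimension and of Gorenstein parameter $\ell$, with
$\cC\cong\tails A$.
\item The category $\cC$ admits a canonical bimodule, together with an ample pair
$(\cO,s)$ for which $\End_\cC(\cO)\cong R$ and $\{s^i\cO\}_{i\in\ZZ}$ is a full
geometric relative helix of period $\ell$.
\end{enumerate}
\end{theorem}

The proof in \cite{MU} changes the algebra. By quasi-Veronese algebras, twisting
systems and tilting theory, it passes to the preprojective algebra of a Fano
algebra, where the structure theorems of Minamoto \cite{Min} and Minamoto--Mori
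\cite{MM} apply. It then returns to $A$ through ASF-regularity and a
non-noetherian version of the local duality of \cite{V}, treating the case
$\gldim\cC=0$ separately. The analogue for $\ZZ$-algebras, due to Mori and Nyman
\cite{MN}, also rests on local cohomology and local duality. Related results of
Okawa--Ueda \cite{OU} and Hanihara \cite{H} use derived tensor algebras over dg
categories. This suggests the following question.

\begin{question}
Can Theorem \ref{thm.intro} be proved by working only with complexes of modules
over $A$ itself?
\end{question}

We show that it can. Call the homotopy category of bounded complexes of finitely
generated projective modules generated in $\ell$ given consecutive degrees a
\emph{window}. Under either condition of the theorem, every window is equivalent
to $\cD^b(\cC)$. The proof consists of three observations.

\begin{enumerate}
\item Given a helix, represent $\cO$ by a complex $Q$ in the window of degrees
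$1,\dots,\ell$. This representation lifts to a chain map $Q\to A$, whose cone is
a projective resolution of $A_0$. The Gorenstein condition and the global
dimension can be read off from it (Proposition \ref{prop.helix}).
\item Given an AS-regular algebra, truncate a complex in the window of degrees
$0,\dots,\ell-1$ at degree $\ell$. This turns the duality for finite dimensional
modules into Serre duality for $\tails A$ (Proposition \ref{prop.regular}).
\item Ampleness provides an exact functor $\cC\to\tails A$. It is an equivalence
because both derived categories are equivalent to the same window
(Theorem \ref{thm.main}).
\end{enumerate}

No result of \cite{MU}, \cite{Min} or \cite{MM} is assumed. Apart from textbook
algebra, we use only the three general facts (S1)--(S3) stated below.

Several of the ingredients are known. Lemma \ref{lem.window} is Beilinson's
d\'evissage \cite{Be}, and windows, along with comparisons such as
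Lemma \ref{lem.dual}~(2), appear in Orlov's work \cite{O}. That a geometric helix
governs the resolutions of the simple modules goes back to Bondal and Polishchuk
\cite{BP}, who use mutations. Lemmas \ref{lem.nak} and \ref{lem.dual}~(1) are
elementary forms of the Nakayama automorphism and of local duality for modules of
finite length (cf.\ \cite{Ye}, \cite{V}, \cite{MM}). The conclusions of
Proposition \ref{prop.regular} are essentially due to Minamoto and Mori
\cite{MM}; fullness is proved by the usual Koszul complex argument, and the
descent of duality to a quotient is in the spirit of Amiot \cite{Am}. The
arguments for coherence and noetherianity in Section \ref{sec.main} follow
\cite{AZ} and \cite{P}. The contribution of this paper is the short route
(1)--(3) through these ideas.

\subsection{Notation}
We fix a field $k$. Algebras, categories and functors are $k$-linear, and the
zero algebra and the zero category are excluded. For an abelian category $\cC$,
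we write $\Hom_\cC$ for morphisms in $\cD^b(\cC)$, and set
$\Ext^q_\cC(X,Y)=\Hom_\cC(X,Y[q])$. The thick subcategory generated by
$E_1,\dots,E_r$ is denoted by $\langle E_1,\dots,E_r\rangle$.

A graded algebra is always a locally finite $\NN$-graded algebra $A$. We put
$\fm=A_{\geq1}$ and $R=A_0=A/\fm$. Modules are graded right modules unless we say
otherwise. They form the category $\GrMod A$, in which $\gldim A$ is computed.
The finitely presented, the finitely generated projective, and the finite
dimensional modules form the subcategories $\grmod A$, $\grproj A$ and $\tors A$.
For a module $M$, we use the shift $M(j)_i=M_{i+j}$, the truncation $M_{\geq r}$,
the graded dual $(DM)_i=\Hom_k(M_{-i},k)$, and the restriction $M_\nu$ along a
graded algebra endomorphism $\nu$ of $A$. These operations are applied to
complexes term by term. The word ``degree'' refers to the grading of modules, and
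$h^q$ denotes cohomology. We write $\Hom_A$ and $\Ext^q_A$ for morphisms in
$\cD(\GrMod A)$, and $\uExt^q_A(X,Y)=\bigoplus_j\Ext^q_A(X,Y(j))$. The symbol
$\uHom_A^\bullet$ stands for the graded total Hom complex.

For an interval $I\subset\ZZ$, let $\cP_I$ consist of the summands of finite
direct sums of the modules $A(-a)$ with $a\in I$, and let $\cK_I$ be the homotopy
category of bounded complexes over $\cP_I$. It is a full triangulated subcategory
of $\cK:=\cK_\ZZ$, which is in turn full in $\cD(\GrMod A)$. Since
$\Ext^q_A(A(-a),X)=h^q(X)_a$, we have
\begin{equation}\label{eq.orth}
\Ext^q_A(P,X)=0\quad\text{for all $q$, if $P\in\cK_{<m}$ and $X=X_{\geq m}$.}
\end{equation}
A module is \emph{perfect} if it is isomorphic in $\cD(\GrMod A)$ to an object of
$\cK$, or equivalently, if it has a finite resolution by objects of $\grproj A$.

Suppose that $R$ is finitely presented over $A$. Then so is every
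$M\in\tors A$, because a simple module is the quotient of a shift of $R$ by a
finite dimensional submodule, and finite presentation is preserved by extensions.
It follows that
\begin{equation}\label{eq.fg}
M\text{ is finitely generated}\iff M_{\geq r}\text{ is finitely generated}
\end{equation}
for every locally finite, left bounded module $M$ and every $r$.

A module is \emph{coherent} if it is finitely generated and all its finitely
generated submodules are finitely presented. The algebra $A$ is \emph{graded
right coherent} if the modules $A$ and $R$ are coherent. In that case $\grmod A$
is the abelian category of coherent modules, $\tors A$ is a Serre subcategory,
and we have the quotient functor
$$\pi:\grmod A\to\tails A:=\grmod A/\tors A.$$
We put $\cA=\pi A$, and write $\Hom_\cA$ and $\Ext_\cA$ for $\Hom_{\tails A}$ and
$\Ext_{\tails A}$.

The following standard facts will be used.
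\begin{enumerate}
\item[(S1)] A module $M=M_{\geq m}$ over a graded algebra $A$ has a minimal
projective resolution, unique up to isomorphism, whose terms are generated in
degrees $\geq m$. Moreover, $\gldim A$ is the supremum of the projective
dimensions of the simple modules (\cite{Ei}; see also \cite{RR}).
\item[(S2)] If idempotents split in an additive category, then they split in its
bounded homotopy category (\cite[Theorem 2.8]{BS}). This applies to each $\cK_I$.
\item[(S3)] For a Serre subcategory $\cS$ of an abelian category $\cC$, the
category $\cD^b(\cC/\cS)$ is the Verdier quotient of $\cD^b(\cC)$ by the
complexes with cohomology in $\cS$ (\cite[Theorem 3.2]{Miy}).
\end{enumerate}

\section{Preliminaries}

In this section, we recall the notions which enter the theorem, following
\cite{AZ}, \cite{MM} and \cite{MU}.

\subsection{Ampleness and Helices}
Let $\cC$ be an abelian category. An \emph{algebraic pair} $(\cO,s)$ for $\cC$
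is an object $\cO$ together with an autoequivalence $s$. As in \cite{AZ}, we
identify $s^is^j$ with $s^{i+j}$. The pair determines the algebra
$$B(\cC,\cO,s)_{\geq0}=\bigoplus_{i\geq0}\Hom_\cC(\cO,s^i\cO),$$
in which $ab=s^j(a)\circ b$ for $b$ of degree $j$.

\begin{definition}
The pair $(\cO,s)$ is \emph{ample} if it has the following two properties.
\begin{enumerate}
\item[(A1)] Each object of $\cC$ is a quotient of a finite direct sum of objects
$s^{-i}\cO$ with $i\geq0$.
\item[(A2)] If $f$ is an epimorphism in $\cC$, then $\Hom_\cC(s^{-i}\cO,f)$ is
surjective for $i\gg0$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{canonical bimodule} $\omega_\cC$ for $\cC$ is given by an autoequivalence
$\tau=-\otimes_\cC\omega_\cC$ of $\cC$ such that $\tau[n]$ is a Serre functor on
$\cD^b(\cC)$ for some $n\in\ZZ$. This means that $\cD^b(\cC)$ is Hom-finite and
that there are isomorphisms
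$$\Hom_\cC(Y,\tau X[n])\cong D\Hom_\cC(X,Y),$$
natural in $X,Y\in\cD^b(\cC)$.
\end{definition}

Here necessarily $n=\gldim\cC\geq0$. Indeed, for $\cM,\cN\in\cC$, the space
$\Ext^q_\cC(\cN,\tau\cM)\cong D\Ext^{n-q}_\cC(\cM,\cN)$ vanishes if $q>n$, and is
nonzero if $q=n$ and $\cM=\cN\neq0$.

\begin{definition}
Suppose that $\cC$ has a canonical bimodule, and let $\ell\geq1$. A sequence
$\{E_i\}_{i\in\ZZ}$ in $\cD^b(\cC)$ is a \emph{full geometric relative helix of
period $\ell$} if the following hold for all $i,j\in\ZZ$.
\begin{enumerate}
\item[(H1)] $\gldim\End_\cC(E_i)<\infty$.
\item[(H2)] $\Ext^q_\cC(E_i,E_j)=0$ for $q\neq0$ if $i\leq j$, and for all $q$ if
$0<i-j<\ell$.
\item[(H3)] $\tau E_i\cong E_{i-\ell}$.
\item[(H4)] $\langle E_i,\dots,E_{i+\ell-1}\rangle=\cD^b(\cC)$.
\end{enumerate}
\end{definition}

This is the definition of \cite{MU}, with the conditions ``relative
exceptional'' and ``geometric'' collected in (H1) and (H2).

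\subsection{AS-regular Algebras over $R$}

\begin{definition}\label{def.AS}
A graded algebra $A$ is \emph{AS-regular over $R=A_0$ of dimension $d$ and of
Gorenstein parameter $\ell$} if
\begin{enumerate}
\item $\gldim R<\infty$ and $\gldim A=d<\infty$, and
\item $\uExt^q_A(R,A)=0$ for $q\neq d$, and the bimodule $\uExt^d_A(R,A)$ is
isomorphic to $DR(\ell)$ as a right module and as a left module.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem.ext}
If a graded algebra $A$ satisfies Definition \ref{def.AS}~(2), then
$\uExt^q_A(M,A)=0$ for all $M\in\tors A$ and $q\neq d$.
\end{lemma}

\begin{proof}
By induction on the length, we may assume that $M\fm=0$. Let $I$ be an injective
resolution of $A$. Then $\uHom_A(R,I)$ is a bounded below complex of injective
graded $R$-modules, whose only cohomology $h^d\cong DR(\ell)$ is injective over
$R$. It is therefore homotopy equivalent to $DR(\ell)[-d]$. Now use
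$\uHom_A(M,I)=\uHom_R(M,\uHom_A(R,I))$.
\end{proof}

\section{Windows and Duality}

\subsection{Windows}
Let $A$ be a graded algebra and $\cC$ an abelian category. A functor
$F:\grproj A\to\cC$, applied term by term, gives a triangle functor
$F:\cK\to\cD^b(\cC)$. For $\ell\geq1$, consider the following condition.
\begin{enumerate}
\item[(W)] The map $F:\Ext^q_A(A(i),A(j))\to\Ext^q_\cC(FA(i),FA(j))$ is bijective
for all $q$ whenever $i-j<\ell$.
\end{enumerate}

\begin{lemma}\label{lem.window}
If $F$ satisfies \textup{(W)}, then the following hold for every $m\in\ZZ$.
\begin{enumerate}
\item $F:\Hom_A(P,Q)\to\Hom_\cC(FP,FQ)$ is bijective for $P\in\cK_{\geq m}$ and
$Q\in\cK_{<m+\ell}$.
\item $F$ restricts to an equivalence
$\cK_{[m,m+\ell)}\to\langle FA(-m-\ell+1),\dots,FA(-m)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $P=A(-a)[p]$ and $Q=A(-b)[q]$ with $a\geq m$ and $b<m+\ell$, this is (W).
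The assertion passes to finite sums and summands, and to cones by the five lemma.

(2) The restriction is fully faithful by (1). Its essential image is thus a
triangulated subcategory, and it is closed under summands by (S2).
\end{proof}

\subsection{From Helices to AS-regular Algebras}
In this subsection, $\cC$ is an abelian category with a canonical bimodule,
$n=\gldim\cC$, and $(\cO,s)$ is an algebraic pair such that
$\{s^i\cO\}_{i\in\ZZ}$ is a full geometric relative helix of period $\ell$. We do
not assume ampleness. The algebra $A=B(\cC,\cO,s)_{\geq0}$ is locally finite
since $\cC$ is Hom-finite, and $R=\End_\cC(\cO)$ has finite global dimension by
(H1).

Send $A(i)$ to $s^i\cO$, and send the left multiplication $A(i)\to A(j)$ by
$a\in A_{j-i}$ to $s^i(a)$. This respects composition by the definition of $A$.
As idempotents split in $\cC$, it extends to a functor
\begin{equation}\label{eq.F}
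F:\grproj A\to\cC .
\end{equation}
This functor satisfies (W). For $q=0$ and $i\leq j$, the map in (W) is the
bijection given by $s^i$, and in the remaining cases both sides vanish by (H2).
By Lemma \ref{lem.window} and (H4), $F:\cK_{[m,m+\ell)}\to\cD^b(\cC)$ is an
equivalence for every $m$.

\begin{proposition}\label{prop.helix}
The $A$-module $R$ is perfect, and $A$ is AS-regular over $R$ of dimension $n+1$
and of Gorenstein parameter $\ell$.
\end{proposition}

\begin{proof}
\emph{A resolution of $R$.} Choose $Q\in\cK_{[1,\ell]}$ and an isomorphism
$FQ\to\cO=FA$. By Lemma \ref{lem.window}~(1) with $m=1$, this isomorphism is $Fu$
for a chain map $u:Q\to A$. For $a\geq1$, the same lemma identifies
$h^q(u)_a=\Ext^q_A(A(-a),u)$ with $\Ext^q_\cC(s^{-a}\cO,Fu)$, which is bijective.
For $a\leq0$, we have $Q_a=0$. Hence $u$ is a quasi-isomorphism from $Q$ to
$\fm\subset A$, and its cone $K$ satisfies
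$$K\in\cK_{[0,\ell]},\qquad K\cong R\ \text{ in }\cD(\GrMod A),\qquad FK=0.$$
In particular, $R$ is perfect.

\emph{The Gorenstein condition.} We compute
$\uExt^q_A(R,A)_j=\Ext^q_A(K,A(j))$. For $j<-\ell$, it vanishes by
\eqref{eq.orth}. For $j>-\ell$, it equals $\Ext^q_\cC(FK,s^j\cO)=0$ by
Lemma \ref{lem.window}~(1) with $m=0$. For $j=-\ell$, note that
$\Ext^q_A(A,A(-\ell))=0$ for all $q$. The sequence $0\to\fm\to A\to R\to0$ and
Lemma \ref{lem.window}~(1) with $m=1$ therefore give
\begin{equation}\label{eq.gor}
\Ext^q_A(R,A(-\ell))\cong\Ext^{q-1}_A(Q,A(-\ell))
\cong\Ext^{q-1}_\cC(\cO,s^{-\ell}\cO).
\end{equation}
By (H3) and Serre duality, the last space is $D\Ext^{n+1-q}_\cC(\cO,\cO)$. By
(H2), this is zero for $q\neq n+1$, and it is $DR$ for $q=n+1$.

It remains to compare the actions of $r\in R$. Its left action on
$\Ext^q_A(R,A(-\ell))$ comes from left multiplication on $A(-\ell)$, which $F$
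sends to $s^{-\ell}(r)$. Its right action comes from left multiplication on the
sequence $0\to\fm\to A\to R\to0$. The induced endomorphism $r'$ of $Q\cong\fm$
satisfies $ur'=ru$, so $Fr'$ corresponds to $r\in\End_\cC(\cO)$ under $Fu$. Thus
\eqref{eq.gor} is an isomorphism of $R$-bimodules. Since Serre duality is natural
in both variables, $\Ext^n_\cC(\cO,\tau\cO)\cong DR$ as bimodules, where $R$ acts
on $\tau\cO$ through $\tau$. The two identifications of $R$ with
$\End_\cC(s^{-\ell}\cO)\cong\End_\cC(\tau\cO)$ differ by an automorphism $\sigma$
of $R$. Hence
$$\uExt^{n+1}_A(R,A)\cong D(R_\sigma)(\ell)$$
as bimodules. Since $R_\sigma$ is isomorphic to $R$ on either side,
Definition \ref{def.AS}~(2) holds with $d=n+1$.

\emph{The global dimension.} Let $N$ be a simple $A$-module. Up to shift, $N$ is
an $R$-module, so it has a finite resolution by finitely generated projective
$R$-modules. These are perfect over $A$, hence so is $N$. If $p$ is the
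projective dimension of the perfect module $N$, then $\uExt^p_A(N,A)\neq0$, so
$p=n+1$ by Lemma \ref{lem.ext}. By (S1), $\gldim A=n+1$.
\end{proof}

\begin{example}
Let $\cC=\coh\PP^1$ with the helix $\{\cO(i)\}_{i\in\ZZ}$ of period $2$, so that
$A=k[x,y]$. The Euler sequence shows that we may take
$Q=(A(-2)\to A(-1)^2)$. Then $K$ is the Koszul complex, and \eqref{eq.gor} reads
$\Ext^2_A(k,A(-2))\cong H^1(\PP^1,\cO(-2))$.
\end{example}

\subsection{From AS-regular Algebras to Helices}
In this subsection, $A$ is a graded right coherent AS-regular algebra over $R$ of
dimension $d\geq1$ and of Gorenstein parameter $\ell$. Every finitely presented
module is then perfect, so $\cK\cong\cD^b(\grmod A)$.

The functor $(-)^*=\uHom_A(-,A)$ is a duality between finitely generated
projective right and left modules, and it preserves minimality of complexes. By
Lemma \ref{lem.ext}, if $P$ is the minimal projective resolution of
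$M\in\tors A$, then
\begin{equation}\label{eq.star}
P^*[d]\text{ is the minimal projective resolution of the left module }
\uExt^d_A(M,A).
\end{equation}

\begin{lemma}\label{lem.nak}
There is a graded algebra automorphism $\nu$ of $A$ with the following property.
If we put $\tau M:=M_\nu(-\ell)$, then $\uExt^d_A(M,A)\cong D(\tau M)$ as left
modules, naturally in $M\in\tors A$.
\end{lemma}

\begin{proof}
Let $I$ be the minimal injective resolution of the right module $A$. For a simple
module $N$, the complex $\uHom_A(N,I)$ has zero differential. By
Lemma \ref{lem.ext}, $I^q$ has no nonzero finite dimensional submodule for
$q\neq d$. Hence
$$\uExt^d_A(M,A)=\uHom_A(M,E)\qquad(M\in\tors A),$$
where $E$ is the sum of the finite dimensional submodules of $I^d$. Taking $M=R$
shows that the elements of $I^d$ killed by $\fm$ form a copy of $DR(\ell)$. Its
injective hull is $DA(\ell)$, which is a union of finite dimensional submodules.
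A complement of this hull in $I^d$ has no nonzero element killed by $\fm$, hence
no nonzero finite dimensional submodule. Thus $E\cong DA(\ell)$.

Left multiplication by $a\in A_i$ lifts to a chain map $I\to I(i)$, which
restricts to a map $E\to E(i)$. The restriction is independent of the lift, since
$I^{d+1}=0$ and every map $E\to I^{d-1}(i)$ is zero. We obtain a graded algebra
homomorphism $\nu:A\to\uEnd_A(DA(\ell))\cong A$, and natural isomorphisms of left
modules
\begin{equation}\label{eq.nak}
\uExt^d_A(M,A)\cong\uHom_A(M,E)\cong D(M_\nu)(\ell).
\end{equation}

We show that $\nu$ is bijective. As $A$ is locally finite, it suffices to prove
surjectivity. If $r\in R$ and $\nu(r)=0$, then $r$ annihilates the left module
$\uExt^d_A(R,A)\cong DR(\ell)$, so $r=0$. Hence $\nu$ is bijective in degree $0$.
Next, for $M,N\in\tors A$, every morphism $\uExt^d_A(N,A)\to\uExt^d_A(M,A)$ is
induced by a morphism $M\to N$: lift it to the resolutions \eqref{eq.star} and
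dualize. By \eqref{eq.nak}, this says that every morphism $M_\nu\to N_\nu$ is
already a morphism $M\to N$.

Now let $i\geq1$, and assume that $\nu$ is surjective in degrees $<i$. Put
$M=A/A_{\geq i+1}$, and let $N$ be the right $R$-module $A_i/\nu(A_i)$, placed in
degree $i$. The projection $M\to N$ is a morphism $M_\nu\to N_\nu$, because
$A_j\nu(A_{i-j})=\nu(A_jA_{i-j})\subset\nu(A_i)$ for $j<i$. It is therefore
$A$-linear. It is surjective and kills the generator $1$ of $M$, so $N=0$. By
induction, $\nu$ is surjective.
\end{proof}

The functor $\tau$ is an autoequivalence of $\grmod A$ with
$\tau A(i)\cong A(i-\ell)$. It preserves $\tors A$, so it induces an
autoequivalence of $\tails A$, which we also call $\tau$.

\begin{lemma}\label{lem.dual}
The following hold.
\begin{enumerate}
\item For a bounded complex $T$ over $\tors A$ and $Q\in\cK$, there is an
isomorphism $\Hom_A(T,Q[d])\cong D\Hom_A(Q,\tau T)$, natural with respect to
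chain maps in both variables.
\item If $X=X_{\geq m}$ is a bounded complex over $\grmod A$ and
$Y\in\cK_{<m+\ell}$, then $\pi:\Hom_A(X,Y)\to\Hom_\cA(\pi X,\pi Y)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take an injective resolution of $A$ as a graded bimodule. Its terms are
injective as right modules, since $k$ is a field. As $\gldim A=d$, its canonical
truncation $J=(J^0\to\dots\to J^d)$ is still a resolution of $A$ by bimodules
which are injective as right modules. For $M\in\tors A$, Lemmas \ref{lem.ext} and
\ref{lem.nak} show that the projection onto the top cohomology is a natural
quasi-isomorphism $\uHom_A(M,J)\to D(\tau M)[-d]$. Applying it to the terms of
$T$ gives a quasi-isomorphism $\uHom^\bullet_A(T,J)\to D(\tau T)[-d]$ of
complexes of left modules. Since $Q$ is a bounded complex of finitely generated
projective modules, we get natural quasi-isomorphisms
\begin{align*}
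\uHom^\bullet_A(T,Q\otimes_AJ)&\cong Q\otimes_A\uHom^\bullet_A(T,J)\\
&\to Q\otimes_AD(\tau T)[-d]\cong D\uHom^\bullet_A(Q,\tau T)[-d].
\end{align*}
The complex $Q\otimes_AJ$ is an injective resolution of $Q$, so the assertion
follows by taking $h^d$ in degree $0$.

(2) Let $\iota_r:X_{\geq r}\to X$ be the inclusion. The complex
$\tau(X/X_{\geq r})$ lies in degrees $\geq m+\ell$, so
$\Ext^q_A(X/X_{\geq r},Y)=0$ for all $q$ by (1) and \eqref{eq.orth}. Hence
composition with $\iota_r$ is a bijection $\Hom_A(X,Y)\to\Hom_A(X_{\geq r},Y)$
for every $r$.

By (S3), morphisms $\pi X\to\pi Y$ are fractions whose denominators are the
morphisms $f:X'\to X$ in $\cD^b(\grmod A)$ whose cone has finite dimensional
cohomology. For such an $f$ and $r\gg0$, the truncation $f_{\geq r}$ is
invertible, so $\iota_r$ factors through $f$. Thus every fraction can be written
as $\pi(g)\pi(\iota_r)^{-1}$, and it is the image of the extension of $g$ to $X$.
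If $g:X\to Y$ satisfies $\pi(g)=0$, then $gf=0$ for some denominator $f$. Hence
$g\iota_r=0$ for $r\gg0$, and $g=0$.
\end{proof}

Every $L\in\grmod A$ is isomorphic to an object of $\cK_{<i+\ell}$ for $i\gg0$.
So Lemma \ref{lem.dual}~(2) gives
\begin{equation}\label{eq.van}
L_i\xrightarrow{\ \cong\ }\Hom_\cA(\cA(-i),\pi L)\quad\text{and}\quad
\Ext^1_\cA(\cA(-i),\pi L)=0\qquad(i\gg0).
\end{equation}

\begin{proposition}\label{prop.regular}
The following hold.
\begin{enumerate}
\item $\ell\geq1$, and $\pi:\cK_{[0,\ell)}\to\cD^b(\tails A)$ is an equivalence.
\item $\tau[d-1]$ is a Serre functor on $\cD^b(\tails A)$.
\item $\{\cA(i)\}_{i\in\ZZ}$ is a full geometric relative helix of period $\ell$,
and $\End_\cA(\cA)\cong R$.
\item $(\cA,(1))$ is ample.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $M\in\tors A$ be concentrated in degree $0$, with minimal projective
resolution $P$. The terms of $P$ are generated in degrees $\geq0$. By
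\eqref{eq.star}, $P^*[d]$ is the minimal resolution of $D(\tau M)$, which lies in
degree $-\ell$. So the terms of $P^*$ are generated in degrees $\geq-\ell$, and
$P\in\cK_{[0,\ell]}$. We use two choices of $M$.
\begin{itemize}
\item Let $M=R$. Then $P^0=A$, and the other terms resolve $\fm$, so they lie in
$\cP_{[1,\ell]}$. Since $d\geq1$ and $P^{-d}\neq0$, we get $\ell\geq1$.
\item Let $M=DR$. Then $D(\tau M)\cong R(\ell)$ as left modules. The minimal
resolution of $R(\ell)$ starts with $A(\ell)$, and its other terms are generated
in degrees $>-\ell$. Thus $P^{-d}\cong A(-\ell)$, and the other terms of $P$ lie
in $\cP_{[0,\ell)}$.
\end{itemize}
In both cases $\pi P$ is exact, so
$$\cA\in\langle\cA(-\ell),\dots,\cA(-1)\rangle\quad\text{and}\quad
\cA(-\ell)\in\langle\cA(-\ell+1),\dots,\cA\rangle.$$
Shifting these relations, we see that $\langle\cA(i),\dots,\cA(i+\ell-1)\rangle$
does not depend on $i$. It therefore contains every $\cA(j)$, and so it is all of
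$\cD^b(\tails A)$. This proves (H4). By Lemma \ref{lem.dual}~(2), $\pi$ satisfies
(W), and Lemma \ref{lem.window}~(2) completes the proof of (1).

(2) By (1), $\cD^b(\tails A)$ is Hom-finite, and it suffices to construct the
duality for $\pi P$ and $\pi Q$ with $P,Q\in\cK_{[0,\ell)}$, naturally with
respect to chain maps. Put $T=P/P_{\geq\ell}$, and note that
$\tau Q\in\cK_{[\ell,2\ell)}$. By \eqref{eq.orth}, both
$\Ext^q_A(Q,P_{\geq\ell})$ and $\Ext^q_A(P,\tau Q)$ vanish for all $q$. Using the
exact sequence $0\to P_{\geq\ell}\to P\to T\to0$ twice, we obtain
\begin{align*}
D\Hom_\cA(\pi Q,\pi P)
&\cong D\Hom_A(Q,P)&&\text{by (1)}\\
&\cong D\Hom_A(Q,T)&&\text{by the first vanishing}\\
&\cong\Hom_A(T,\tau Q[d])&&\text{by Lemma \ref{lem.dual} (1)}\\
&\cong\Hom_A(P_{\geq\ell},\tau Q[d-1])&&\text{by the second vanishing}\\
&\cong\Hom_\cA(\pi P,\tau\pi Q[d-1])&&\text{by Lemma \ref{lem.dual} (2).}
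\end{align*}
The last step takes $m=\ell$ and uses $\pi P_{\geq\ell}\cong\pi P$. The exact
sequence is functorial in $P$, so every step is natural.

(3) Condition (W) for $\pi$ gives $\End_\cA(\cA(i))\cong R$, (H1) and (H2).
Condition (H3) follows from $\tau A(i)\cong A(i-\ell)$, and (H4) was shown in (1).

(4) For $M\in\grmod A$, we have $\pi M\cong\pi M_{\geq0}$, and $M_{\geq0}$ is
finitely generated. This gives (A1). For (A2), apply \eqref{eq.van} to the kernel
$\pi L$ of the given epimorphism.
\end{proof}

\section{Main Result}\label{sec.main}

We now prove the theorem of Mori and Ueyama, including its supplementary
assertions.

\begin{theorem}\label{thm.main}
A $k$-linear abelian category $\cC$ is equivalent to $\tails A$ for some graded
right coherent AS-regular algebra $A$ over $A_0$, of dimension at least $1$ and
of Gorenstein parameter $\ell$, if and only if the following two conditions hold.
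\begin{enumerate}
\item[(AS1)] There is a canonical bimodule for $\cC$.
\item[(AS2)] For some ample algebraic pair $(\cO,s)$, the sequence
$\{s^i\cO\}_{i\in\ZZ}$ is a full geometric relative helix of period $\ell$ for
$\cD^b(\cC)$.
\end{enumerate}
Given $A$, the pair can be chosen with $\End_\cC(\cO)\cong A_0$. Given the pair,
one can take $A=B(\cC,\cO,s)_{\geq0}$. This algebra has $A_0=\End_\cC(\cO)$ and
dimension $\gldim\cC+1$, and it is right noetherian precisely when $\cO$ is a
noetherian object of $\cC$.
\end{theorem}

\begin{proof}
$(\Rightarrow)$ This is Proposition \ref{prop.regular}, with
$(\cO,s)=(\cA,(1))$.

$(\Leftarrow)$ By Proposition \ref{prop.helix}, $A=B(\cC,\cO,s)_{\geq0}$ is
AS-regular over $R=\End_\cC(\cO)$ of dimension $\gldim\cC+1\geq1$ and of
Gorenstein parameter $\ell$. Moreover, $R$ is finitely presented over $A$, so
\eqref{eq.fg} applies. With $F$ as in \eqref{eq.F}, define a left exact functor
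$$\Gamma:\cC\to\GrMod A,\qquad
\Gamma\cM=\bigoplus_{i\geq0}\Hom_\cC(FA(-i),\cM),$$
where $A$ acts by precomposition. Each $\Gamma\cM$ is locally finite. For
$P\in\cP_{\geq0}$, the functor $F$ gives a natural map $\eta_P:P\to\Gamma FP$.
It is bijective in large degrees, and $\eta_A$ is an isomorphism. Every morphism
$P\to\Gamma\cM$ has the form $\Gamma(f)\eta_P$ for some $f:FP\to\cM$, as one sees
from the case $P=A(-i)$.

\emph{Coherence.} Let $\cM\in\cC$. By (A1), there is an epimorphism $f:FP\to\cM$
with $P\in\cP_{\geq0}$, and by (A2), $\Gamma(f)\eta_P$ is surjective in large
degrees. So $\Gamma\cM$ is finitely generated by \eqref{eq.fg}. Next, a finitely
generated submodule of $\Gamma\cM$ is the image of some $\phi=\Gamma(g)\eta_{P'}$
with $P'\in\cP_{\geq0}$ and $g:FP'\to\cM$. In large degrees, $\eta_{P'}$
identifies $\ker\phi$ with $\Gamma(\ker g)$, which is finitely generated by what
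we have just shown. Hence $\ker\phi$ is finitely generated by \eqref{eq.fg}, and
$\Gamma\cM$ is coherent. In particular, $A\cong\Gamma\cO$ is coherent, and so is
the finitely presented module $R$. Thus $A$ is graded right coherent.

\emph{The equivalence.} The functor $G=\pi\Gamma:\cC\to\tails A$ is exact by
(A2), so it induces $G:\cD^b(\cC)\to\cD^b(\tails A)$. The maps $\pi\eta_P$ give
an isomorphism $\pi\cong GF$ of functors on $\cK_{[0,\ell)}$. On this window,
$F$ is an equivalence by Lemma \ref{lem.window} and (H4), and $\pi$ is an
equivalence by Proposition \ref{prop.regular}~(1), which now applies to $A$.
Therefore $G$ is an equivalence of derived categories. In particular,
$G:\cC\to\tails A$ is fully faithful. Each $\cN\in\tails A$ is isomorphic to $GX$
for some $X\in\cD^b(\cC)$, and then $\cN\cong h^0(GX)\cong G(h^0X)$. Hence
$G:\cC\to\tails A$ is an equivalence, and $G\cO\cong\cA$.

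\emph{Noetherianity.} If $A$ is right noetherian, then its image $\cA$ in the
Serre quotient is a noetherian object, and so is $\cO$. Conversely, suppose that
$\cA$ is noetherian, and let $I$ be a graded right ideal of $A$. Among the
finitely generated submodules of $I$, choose $I'$ with $\pi I'\subset\cA$
maximal. For $x\in I_i$, we have $\pi(I'+xA)=\pi I'$, so $\pi$ kills the morphism
$A(-i)\to A/I'$ defined by $x$. By \eqref{eq.van} for $L=A/I'$, it follows that
$I_i=I'_i$ for $i\gg0$. Thus $I/I'$ is finite dimensional, and $I$ is finitely
generated. An $\NN$-graded algebra whose graded right ideals are finitely
generated is right noetherian, by passing to leading terms. This completes the
proof.
\end{proof}

\begin{remark}
The argument separates the roles of the two parts of (AS2). The helix alone makes
$A$ AS-regular, by Proposition \ref{prop.helix}. Ampleness is needed only to show
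that $A$ is coherent and to identify $\cC$ with $\tails A$.
\end{remark}

\end{document}
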